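\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\kern 5pt\vrule height8pt width6.5pt depth2pt\par\medskip}
\newcommand{\ben}{\begin{enumerate}}
\newcommand{\een}{\end{enumerate}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bp}{\bar p}
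\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\avg}{\mathop{\rm avg}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A Four-Thirds Bound for the Exponent of Semisimple Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
By Lagrange's theorem, the exponent of a finite group divides its order.
Kashina [Ka1,Ka2] conjectured the same for every semisimple and cosemisimple
Hopf algebra $H.$ Here $\exp(H)$ is the least $n>0$ with
$m_n\circ\Delta_n=\varepsilon\cdot 1,$ where $m_n$ and $\Delta_n$ are the
iterated product and coproduct. Etingof and Gelaki [EG1] identified $\exp(H)$
with the order of the Drinfeld element of the double $D(H),$ and proved that it
divides $\dim(H)^3.$

In this paper we lower the power from $3$ to $4/3,$ up to a bounded power of
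$2.$ We prove that
$$\exp(H)^3\quad\mbox{divides}\quad 2^{24}\dim(H)^4 .$$
More precisely, let $p^a$ and $p^b$ be the largest powers of a prime $p$
dividing $\exp(H)$ and $\dim(H).$ We show that $a\le\max(b,(4b-2)/3)$ if $p$ is
odd, and that $a\le 4b/3+8$ if $p=2.$ In particular, Kashina's conjecture holds
at every odd prime whose fifth power does not divide $\dim(H).$ We do not prove
the full conjecture.

To our knowledge, the bound of [EG1] is the best one in the literature for
general $H.$ For group-theoretical $H,$ Natale [N] obtained the bound
$\dim(H)^2,$ and Li [L] recently proved the conjecture. Kashina, Sommerh\"auser
and Zhu [KSZ] showed that $\exp(H)$ and $\dim(H)$ have the same prime divisors.
Bounds for quasi-Hopf algebras and fusion categories are given in [NS1,CPS].
For the Frobenius--Schur exponent of quasi-Hopf algebras no power below $2$ is
possible, since a cyclic group of order $n$ with a generating $3$-cocycle has
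Frobenius--Schur exponent $n^2.$

The proof uses the action of the modular group on the character ring of $D(H).$
We show that if the exponent is too large, then a certain function of the
Drinfeld element is a virtual character of very small norm. This forces the
modules induced from the trivial modules of $H$ and $H^*$ to have a non-trivial
common constituent, which is impossible. The last step is modeled on the theory
of exceptional characters of Brauer and Suzuki (see [I, Chapter 7]).

We close with two questions about the remaining gap.

\section{The Modular Representation and Its Elementary Properties}
In Sections 2--5, $H$ is a semisimple Hopf algebra over $\C,$ $d=\dim(H)$ and
$N=\exp(H).$ The category of $D(H)$-modules is modular of dimension $d^2$
(see [EGNO]). Let $\Irr$ be the set of its simple objects, with dimensions $d_X$
and twists $\theta_X.$ By [EG1, Theorem 2.5], the twist has order $N.$

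Let $K$ be the Grothendieck ring, and give $V=K\ot\C$ the Hermitian product for
which $\Irr$ is an orthonormal basis. Write $u=\sum u_XX$ for $u\in V,$ and set
$$\hat u(W)=\sum_X u_X\,\tr(c_{W,X}c_{X,W})/d_W,\qquad W\in\Irr,$$
where $c$ is the braiding. The map $u\mapsto\hat u$ is an isomorphism of $V$
with the algebra of functions on $\Irr.$ The values $\hat X(W)$ are algebraic
integers, and $\hat u(\one)=\dim u.$ Let $D_u$ be the diagonal matrix with
entries $\hat u(W),$ and let
$$S_{XW}=\frac{d_W}{d}\,\overline{\hat X(W)},\qquad T={\rm diag}(\theta_X).$$
The matrix $S$ is symmetric and unitary, and multiplication by $u$ is
$SD_uS^{-1}.$ Moreover,
\begin{equation}\label{planch}
u_\one=\sum_W\frac{d_W^2}{d^2}\,\hat u(W),\qquad
\langle u,u\rangle=\sum_W\frac{d_W^2}{d^2}\,|\hat u(W)|^2 .
\end{equation}

Put $\zeta_n=e^{2\pi i/n},$ and let $\sigma_c$ be the Galois automorphism
$\zeta_N\mapsto\zeta_N^c.$ We will use the following known result.
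\begin{Theorem}\label{cong}
{\rm ([SZ], [NS2, Theorems 6.7, 7.1], [DLN, Theorem II])}
The assignment $\mat{0}{-1}{1}{0}\mapsto S,$ $\mat{1}{1}{0}{1}\mapsto T$ defines
a representation of $G=SL_2(\Z/N)$ by matrices over $\Q(\zeta_N).$ For
$c\in(\Z/N)^\times,$ the element $h_c={\rm diag}(c,c^{-1})$ acts by a signed
permutation matrix, and $\sigma_c(S)=h_cS.$
\end{Theorem}

We denote an element of $G$ and its matrix on $V$ by the same letter. Put
$U=STS^{-1}=S^{-1}TS=\mat{1}{0}{-1}{1}.$ This operator is multiplication by the
element of $V$ whose function is $W\mapsto\theta_W,$ and $U^{-1}TU=TUT^{-1}.$
\begin{Definition}
Let $u\in V,$ and let $(x,y)$ be the first column of $g\in G.$ We set
$u^{(x,y)}=gD_ug^{-1}.$
\end{Definition}
This depends only on $(x,y),$ since $T$ commutes with $D_u.$ Note that
$u^{(0,1)}$ is multiplication by $u,$ and that $T^ku^{(x,y)}\one=u^{(x+ky,y)}\one.$
\begin{Proposition}\label{elem}
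Let $g\in G,$ $c\in(\Z/N)^\times$ and $u\in V.$ Then:
\ben
\item
$\sigma_c(g)$ is the matrix of the conjugate of $g$ by ${\rm diag}(c,1).$ The
transpose $g^\top$ of the matrix of $g$ is the matrix of the element obtained
from $g$ by exchanging its diagonal entries.
\item
$h_c$ permutes $\Irr,$ fixes $\one$ and preserves dimensions. Also
$\sigma_c(S)=Sh_c^{-1}$ and $\theta_{h_c^{-1}X}=\theta_X^{c^2}.$
\item
$\dim(u^{(x,y)}\one)=\dim(u^{(y,x)}\one).$
\een
\end{Proposition}
\proof 1. Both claims hold for the generators $S$ and $T.$

\noindent
2. The vector $S\one=\sum(d_W/d)W$ has positive rational entries, so it is fixed
by $h_c=\sigma_c(S)S^{-1}.$ Hence $h_c$ has no signs and preserves dimensions.
The rest follows from $h_cS=Sh_c^{-1}$ and $h_cTh_c^{-1}=T^{c^2}.$

\noindent
3. We have $\dim(u^{(x,y)}\one)=d\,(S^{-1}gD_ug^{-1})_{\one\one}.$ Transposing
the matrix replaces $g$ by $S(g^\top)^{-1}$ in this expression. By part 1, the
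first column of this element is $(y,x).$ \qed

Let $\lambda=\sum_X\dim(X^H)X$ and $\lambda'=\sum_X\dim(X^{H^*})X$ be the
classes of the $D(H)$-modules induced from the trivial modules of $H$ and $H^*.$
Their coordinates at $X$ lie between $0$ and $d_X,$ and
$\lambda_\one=\lambda'_\one=1.$
\begin{Proposition}\label{lagr}
$\langle\lambda,\lambda'\rangle=1,$ $U\lambda=\lambda$ and $U\lambda'=\lambda'.$
\end{Proposition}
\proof The module $D(H)\ot_{H^*}\C$ is free of rank one over $H,$ which gives
the first claim. Let $I$ be the induction functor from $H$ to $D(H).$ The
Drinfeld element fixes $H$-invariant vectors, so $\theta=1$ on $I(\C).$ For any
$H$-module $E,$ the trace of $\theta$ on $I(E)$ is $d\dim(E^H)$
[NS1, Theorem 4.1, with $n=1$]. Since $I(\C)\ot W\cong I(W|_H),$ we get
$\hat\lambda(W)=d\lambda_W/(d_W\theta_W).$ This vanishes unless $\theta_W=1,$ so
$U\lambda=\lambda.$ Our category is also the center of the category of
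$H^{*cop}$-modules, with the braiding reversed, so the same argument applies to
$\lambda'.$ \qed

\section{Cabling and Integrality}
In this section we show that the part of $G$ prime to $\ell$ acts by
$\ell$-integral matrices.

For $m\ge1$ and $u\in V$ put
$$\Psi_m(u)=u^{(1,m)}\one=U^{-m}D_uU^m\one .$$
For any object $X,$ let
$\varrho_m(X)=c_{X^{\ot(m-1)},X}\circ({\rm id}\ot\theta_X)$ be the rotation of
$X^{\ot m}.$ The twist axiom gives $\varrho_{nm}(X)^n=\varrho_m(X^{\ot n}).$ In
particular $\varrho_m(X)^m=\theta_{X^{\ot m}},$ so $\varrho_m(X)$ has finite
order.

Let $\fl$ be a prime of $\Z[\zeta_N]$ over a prime number $\ell,$ with local
ring $\cO_\fl.$ Let $\Fr_n$ raise every coordinate of a vector to the $n$-th
power.
\begin{Proposition}\label{cable}
\ben
\item
The coordinate of $\Psi_m(X)$ at $Z\in\Irr$ is the trace of $\varrho_m(X)$ on
$\Hom(Z,X^{\ot m}).$ In particular, $\Psi_m$ preserves $K\ot\Z[\zeta_N].$
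\item
If $n$ is a power of $\ell$ and $u\in K\ot\cO_\fl,$ then
$\Fr_n(\Psi_{nm}(u))\equiv\Psi_m(u^n)$ modulo $\fl.$
\een
\end{Proposition}
\proof 1. Let $\psi$ be the vector of these traces. Then $d_W\hat\psi(W)$ is the
invariant of the closure of $\varrho_m(X)$ together with its axis, colored by
$W.$ This is the $(2,2m)$ torus link, with framing $m$ on $X$ and $0$ on $W.$
Hence
$$d_W\hat\psi(W)=\tr\bigl((\theta_X^m\ot{\rm id})(c_{W,X}c_{X,W})^m\bigr)
=\theta_W^{-m}\,\tr(\theta_{X\ot W}^m).$$
In matrix form, $S^{-1}\psi=T^{-m}(SD_XS^{-1})^\top T^mS^{-1}\one.$ This says
that $\psi=U^{-m}D_XU^m\one.$

\noindent
2. An operator $\varrho$ of finite order satisfies
$(\tr\varrho)^n\equiv\tr(\varrho^n).$ So for $u\in\Irr$ the claim follows from
part 1. The general case follows since $u^n\equiv\sum u_X^nX^n.$ \qed
\begin{Remark}
{\rm Part 1 is a form of the formula for the generalized Frobenius--Schur
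indicators of Ng and Schauenburg [NS2]; see also [BJT]. Congruences for traces
of rotations underlie the proof of Cauchy's theorem in [KSZ].}
\end{Remark}
\begin{Proposition}\label{local}
Let $N'$ be the largest divisor of $N$ prime to $\ell.$ Then the direct factor
$SL_2(\Z/N')$ of $G$ acts by matrices over $\cO_\fl.$
\end{Proposition}
\proof Choose a power $n>1$ of $\ell$ which is $1$ modulo $N'$ and $0$ modulo
$N/N'.$ Then $T^n$ and $U^n$ are the components of $T$ and $U$ in this factor,
and they generate it. The operator $U^n$ is multiplication by $w=U^n\one.$ So it
suffices to show that $w\in K\ot\cO_\fl.$

We have $w^n=w$ and $D_w=T^n,$ hence
$$\Psi_n(w)=U^{-n}T^nU^n\one=T^nU^nT^{-n}\one=T^nw.$$
Suppose that $w$ is not integral, and let $\pi$ be a uniformizer. For some
$i>0,$ the vector $x=\pi^iw$ is integral and non-zero modulo $\fl.$ Then
$x^n=\pi^{i(n-1)}x\equiv0.$ By Proposition \ref{cable},
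$\Fr_n(T^nx)\equiv\Psi_1(x^n)\equiv 0,$ a contradiction. \qed

\section{Galois Components of the $S$-Matrix}
In this section we decompose the entries of $S$ at one prime, and count the
non-zero components.

Fix a prime $p,$ with valuation $v$ normalized by $v(p)=1.$ Put
$$a=v(N),\quad b=v(d),\quad q=p^a,\quad N=qN',\quad \zeta=\zeta_q,\quad
j(X)=v(d_X).$$
In order to treat all primes together, let $e=0$ if $p$ is odd and $e=1$ if
$p=2.$ Put $\bp=p^{1+2e}$ and $\Gamma=1+\bp\Z_p,$ so that every element of
$\Gamma$ is a square. We assume that $\bp$ divides $q.$

Write $G=G_p\times G',$ with $G_p=SL_2(\Z/q)$ and $G'=SL_2(\Z/N').$ Let $M,$
$T_p,$ $U_p$ be the components of $S,$ $T,$ $U$ in $G_p,$ and write $S=S'M.$
Choose $A_X\in\Z_p$ with $T_pX=\zeta^{A_X}X.$ For $c\in\Z_p^\times,$ the symbols
$\sigma_c$ and $h_c$ refer to the residue which is $c$ modulo $q$ and $1$ modulo
$N'.$

By Propositions \ref{elem} and \ref{local}, $G_p$ acts by matrices over
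$\Z[\zeta,1/p],$ and $G'$ by $p$-integral matrices over $\Q(\zeta_{N'}).$ The
matrix $M$ is symmetric, and $\sigma_c(M)=h_cM=Mh_c^{-1}.$ Since
$(d/d_Z)S_{WZ}$ is an algebraic integer, we get
\begin{equation}\label{den}
p^{\,b-j(Z)}M_{WZ}\in\Z[\zeta].
\end{equation}

The ring $\Z[\zeta]$ is the direct sum of the subgroups
$\zeta^t\Z[\zeta_{\bp}],$ where $t$ runs modulo $q/\bp.$ Accordingly
$M=\sum_tM^t,$ where
$$M^t=\avg_{c\in\Gamma}\zeta^{(1-c)t}\sigma_c(M),\qquad
\sigma_c(M^t)=\zeta^{(c-1)t}M^t\quad(c\in\Gamma).$$
Here and below, averages are taken with respect to Haar measure. The matrices
$M^t$ are symmetric and also satisfy (\ref{den}).
\begin{Definition}
A pair $(t,C)\in\Z_p^2$ occurs at $Z\in\Irr$ if $M^t_{WZ}\ne0$ for some $W$ with
$A_W\equiv C$ modulo $q.$ Its discriminant is $\Delta=t^2-4A_ZC.$ We let
$\delta(Z)$ be the largest integer $i\le v(q/\bp)=a-1-2e$ such that $p^i$
divides the discriminants of all pairs occurring at $Z.$ We set
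$\delta=\min_Z\delta(Z).$
\end{Definition}
When counting pairs, we take $t$ modulo $q/\bp$ and $C$ modulo $q.$
\begin{Lemma}\label{pairs}
Let $Z\in\Irr$ and $A=A_Z.$ Then:
\ben
\item
At most $p^{2(b-j(Z))}$ pairs occur at $Z,$ and $(0,0)$ is one of them.
\item
If $(t,C)$ occurs at $Z,$ then so does $(ct,c^2C)$ for all $c\in\Z_p^\times.$
\item
If $(t,C)$ occurs at $Z$ and $v(\Delta)\le a-2-6e,$ then
$(t+2kA,\,C+kt+k^2A)$ occurs at $Z$ for all $k\in\Z_p.$
\een
\end{Lemma}
\proof Put $F(t,C)=\sum_{A_W\equiv C}|M^t_{WZ}|^2.$ A pair occurs if and only if
$F(t,C)\ne0.$

\noindent
1. Since every $\sigma_c(M)$ is unitary, Parseval's identity gives
$\sum_{t,C}F(t,C)=1.$ By (\ref{den}), a non-zero $p^{2(b-j(Z))}F(t,C)$ is a
totally positive algebraic integer, so the mean of its conjugates is at least
$1.$ Averaging the identity over the Galois group gives the bound.

Next, $d_Z/d=\sum_WS'_{\one W}M_{WZ}.$ Only objects with $A_W\equiv0$
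contribute, because $S'$ commutes with $T_p.$ Averaging over $\sigma_c,$
$c\in\Gamma,$ replaces $M$ by $M^0.$ So $(0,0)$ occurs.

\noindent
2. This follows from $\sigma_c(M^t)=h_cM^{ct}$ and
$A_{h_c^{-1}W}\equiv c^2A_W.$

\noindent
3. Let $(t',C')$ be the new pair. It has the same discriminant $\Delta.$ We will
show that $F(t',C')=F(t,C).$ The projection onto the objects with $A_W\equiv C$
is $\avg_x\zeta^{-xC}T_p^x.$ Hence
$$F(t,C)=\avg_{c,c'\in\Gamma,\;x\in\Z_p}\zeta^{(c'-c)t-xC}\,
(h_{c'}U_p^xh_c^{-1})_{ZZ}.$$
Write $c'/c=z^2$ with $z\in1+p^{1+e}\Z_p,$ and put
$$w=z-z^{-1},\qquad y=cz,\qquad \gamma=-x/y^2.$$
The map $z\mapsto w$ is a bijection onto $\bp\Z_p$ which multiplies distances by
$|2|_p.$ So $\gamma$ is uniformly distributed on $\Z_p,$ and, independently,
$(w,y)$ is uniformly distributed on
$$\cD=\{(w,y):\ w\in\bp\Z_p,\ y\equiv1+w/2 \bmod\bp\}.$$
This set is stable under translation by $2\bp\Z_p^2.$ We have
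$h_{c'}U_p^xh_c^{-1}=g(z^2),$ where $g(\alpha)=\mat{\alpha}{0}{\gamma}{1/\alpha}.$
Writing $\chi_\gamma(w)=g(z^2)_{ZZ},$ we obtain
\begin{equation}\label{avg}
F(t,C)=\avg_\gamma\ \avg_{(w,y)\in\cD}\ \chi_\gamma(w)\,\zeta^{ywt+\gamma y^2C}.
\end{equation}

Let $\gamma\ne0,$ and let $w'\in\bp\Z_p$ be congruent to $w$ modulo $\gamma.$
The corresponding numbers $\alpha=z^2$ and $\alpha'=z'^2$ satisfy
$v(\alpha'-\alpha)=v(w'-w),$ so $\alpha'=\alpha+l\gamma$ with $l\in\Z_p.$ We have
$T_p^lg(\alpha)=g(\alpha')T_p^{l/(\alpha\alpha')}$ and
$l(1-1/(\alpha\alpha'))=(w'^2-w^2)/\gamma.$ Therefore
\begin{equation}\label{shift}
\chi_\gamma(w')=\zeta^{A(w'^2-w^2)/\gamma}\chi_\gamma(w).
\end{equation}

Suppose that $v(\gamma)\ge1+3e.$ Then $(w,y)\mapsto(w+k\gamma y,y)$ is a measure
preserving bijection of $\cD.$ By (\ref{shift}), it turns the integrand of
(\ref{avg}) for $(t,C)$ into the integrand for $(t',C').$

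Suppose that $v(\gamma)\le3e.$ Choose $n$ with $v(n\gamma\Delta)=a-1.$ By the
assumption on $\Delta,$ we have $n\in2\bp\Z_p.$ By (\ref{shift}), the
translation $(w,y)\mapsto(w-n\gamma t,\,y+2nA)$ multiplies the integrand by
$$\zeta^{-n\gamma\Delta(y+nA)}=\zeta^{-n\gamma\Delta}\ne1.$$
So the inner average in (\ref{avg}) vanishes, and the same holds for $(t',C').$
The result follows. \qed
\begin{Proposition}\label{count}
\ben
\item
If $A_Y$ is a unit, then $a+2j(Y)\le2b+2e.$
\item
Suppose that $(t,C)$ occurs at $Z,$ that $v(A_Z)\le\min(v(t),v(C)),$ and that
$v(\Delta)\le a-2-6e.$ Then $v(\Delta)\ge2(a-b+j(Z))-1-3e.$
\item
If $\delta\le a-2-6e,$ then there exists $Z\in\Irr$ with $v(A_Z)\le\delta/2$ and
$\delta\ge2(a-b+j(Z))-1-3e.$
\een
\end{Proposition}
\proof 1. Choose $W$ with $M_{WY}\ne0.$ The orbit $\{h_cY\}$ has at least
$p^{a-1-2e}$ elements, as one sees from their twists. The entries of the $W$-th
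row of $M$ on this orbit are the conjugates of $M_{WY}.$ By (\ref{den}), the
mean of their squared absolute values is at least $p^{2(j(Y)-b)}.$ The row is a
unit vector, and it has a non-zero entry outside the orbit because $(0,0)$
occurs at $W.$ Hence $a-1-2e+2(j(Y)-b)<0.$

\noindent
2. Put $A=A_Z$ and $l=v(A).$ By Lemma \ref{pairs}, the pair
$$\Bigl(t',\ \frac{t'^2-c^2\Delta}{4A}\Bigr)$$
occurs at $Z$ for all $t'\in t+2A\Z_p$ and $c\in\Z_p^\times.$ There are
$p^{a-1-3e-l}$ classes of $t'$ modulo $q/\bp.$ For a fixed $t',$ as $c^2$ runs
through $\Gamma,$ the second entry takes $p^{a-1-v(\Delta)+l}$ values modulo
$q.$ None of these pairs is $(0,0),$ since $q/\bp$ does not divide $\Delta.$
Thus $2a-2-3e-v(\Delta)<2(b-j(Z)).$

\noindent
3. Let $(t,C)$ occur at $X$ with $v(\Delta)=\delta,$ and let $l$ be the least of
the valuations of $A_X,$ $t,$ $C.$ Then $2l\le\delta.$ If $v(A_X)=l,$ apply part
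2 to $Z=X.$ Otherwise one of $C$ and $C+t+A_X$ has valuation $l,$ so by Lemma
\ref{pairs} we may assume that $v(C)=l.$ Take $Z$ with $A_Z\equiv C$ and
$M^t_{ZX}\ne0.$ By symmetry $(t,A_X)$ occurs at $Z,$ and part 2 applies. \qed
\begin{Remark}
{\rm The use of totally positive algebraic integers here is the device from
Burnside's theorem on zeros of characters; see [I, Chapter 3].}
\end{Remark}

\section{Exceptional Characters}
In this section we define elements $\kappa_r\in K[1/p].$ We first show that they
cannot all lie in $K.$ Then we show that they must lie in $K$ if $\delta$ is
large.

Fix $Y\in\Irr$ such that $A_Y$ is a unit. For $r\ge1$ and $C\in\Z_p$ put
$$\varphi_r(C)=\begin{cases}\zeta_{p^r}^{y}+\zeta_{p^r}^{-y}&
\mbox{if $C=A_Yy^2$ with $y\in\Z_p,$}\\ 2&\mbox{otherwise,}\end{cases}
\qquad R_r=2r-1+2e.$$
The value $\varphi_r(C)$ depends only on $C$ modulo $p^{R_r}.$ Indeed, it is $2$
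if $v(C)\ge2r-1.$ Otherwise, changing $C$ modulo $p^{R_r}$ multiplies it by an
element of $\Gamma,$ and changes $y$ (if it exists) by a multiple of $p^r.$

Clearly $\varphi_{r+1}(p^2C)=\varphi_r(C).$ Also $\varphi_r=P(\varphi_{r+1}),$
where $P\in\Z[x]$ is defined by $P(z+z^{-1})=z^p+z^{-p}.$ Note that
$P(x)\equiv x^p$ modulo $p.$

Suppose that $R_r\le a,$ and let $g\in G_p$ be conjugate to $T_p.$ We write
$\varphi_r(g)$ for the operator which acts by $\varphi_r(C)$ on the
$\zeta^C$-eigenspace of $g.$ It is self-adjoint. By Fourier inversion, it is a
combination over $\Z[\zeta,1/p]$ of the powers $g^m$ with $v(m)\ge a-R_r.$
\begin{Definition}
For $R_r\le a,$ we define $\kappa_r\in V$ by $\hat\kappa_r(W)=\varphi_r(A_W).$
\end{Definition}
Multiplication by $\kappa_r$ is the operator
$\varphi_r(U_p)=M^{-1}\varphi_r(T_p)M,$ so it commutes with $G'.$ We have
$\sigma_c(\hat\kappa_r(W))=\hat\kappa_r(h_c^{-1}W),$ so by Proposition
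\ref{elem} the coordinates of $\kappa_r$ are rational. Since $G_p$ acts by
matrices over $\Z[\zeta,1/p],$ it follows that $\kappa_r\in K[1/p].$
\begin{Proposition}\label{exc}
Let $r=1+2e,$ and suppose that $R_r\le a.$ Then $\kappa_r\notin K.$
\end{Proposition}
\proof Suppose the contrary. Then $f_i=2\cdot\one-\kappa_i$ lies in $K$ for
$1\le i\le r,$ since $\kappa_i=P(\kappa_{i+1}).$ As $\varphi_i(0)=2,$ we have
$\dim f_i=0.$ By Proposition \ref{lagr},
$\langle\kappa_i,\lambda\rangle=\langle\one,\varphi_i(U_p)\lambda\rangle=2.$ So
$f_i$ is orthogonal to $\lambda,$ and likewise to $\lambda'.$ The function
$\hat f_i$ is non-negative, and positive at $Y.$ By (\ref{planch}), the
coordinate $m_i$ of $f_i$ at $\one$ is a positive integer.

We claim that for some $i$ the sum $n_i=\langle f_i,f_i\rangle-m_i^2$ of the
squares of the other coordinates is at most $2.$ If $p$ is odd, then
$\hat f_1(W)^2=4\hat f_1(W)-\hat f_1(h_2^{-1}W).$ So (\ref{planch}) gives
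$n_1=3m_1-m_1^2\le2.$ If $p=2,$ then $\hat f_i^2=4\hat f_i-\hat f_{i-1}$ for
$i=2,3,$ so $n_i=4m_i-m_i^2-m_{i-1}.$ Thus $n_2\le2$ unless $m_2=2,$ and in that
case $n_3\le2.$

Take such an $i.$ Since $\dim f_i=0,$ it has one or two negative coordinates. If
it has exactly one, at $X,$ then $\langle f_i,\lambda\rangle=0$ forces
$\lambda_X>0.$ If it has two, then $f_i=m_i\one-X-X',$ so
$\lambda_X+\lambda_{X'}=m_i=d_X+d_{X'},$ and again $\lambda_X=d_X>0.$ In the
same way $\lambda'_X>0.$ This contradicts $\langle\lambda,\lambda'\rangle=1.$
\qed

Let $\fp$ be a prime of $\Z[\zeta_N]$ over $p,$ with local ring $\cO.$ Put
$$J_r=\{u\in K\ot\Z_{(p)}:\ \kappa_r^iu\in K\ot\Z_{(p)}\mbox{ for all }i\ge0\},
\qquad \mu_r=\min_{u\in J_r}v(\dim u).$$
Then $J_r$ is an ideal of finite index, $J_{r+1}\subseteq J_r,$ and $\mu_r$ is a
non-negative integer. The ideal $\cJ_r=J_r\ot\cO$ consists of all $u$ such that
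$\kappa_r^iu\in K\ot\cO$ for all $i\ge 0.$ It is stable under $G',$ by
Proposition \ref{local}.

We will prove that $\mu_r$ grows with $r$ as long as $\delta$ is large. In order
to do this, we need three lemmas.
\begin{Lemma}\label{arith}
Let $A,t,C\in\Z_p$ satisfy $v(A)\ge R_r$ and $v(t^2-4AC)\ge4r-3+4e.$ Then
$\varphi_r(A+t+C)=\varphi_r(C).$
\end{Lemma}
\proof We must show that $\varphi_r(t+C)=\varphi_r(C).$ If $v(C)\ge2r-1,$ then
$v(t)\ge2r-1$ and both sides equal $2.$ Otherwise let
$i=\lfloor v(C)/2\rfloor\le r-1.$ Then $v(t^2)\ge2r-1+4e+2i,$ so
$v(t)\ge r+2e+i.$ It follows that $1+t/C\in\Gamma.$ Hence $C$ and $t+C$ are both
of the form $A_Yy^2,$ or neither is. In the first case the two values of $y$ can
be chosen to differ by an element of valuation $i+v(t/C)-e\ge r.$ \qed
\begin{Lemma}\label{action}
Let $X\in\Irr.$ Then:
\ben
\item
If $\delta(X)\ge v(A_X)+2r-1+4e,$ then every $\kappa_r^iX$ is an integer
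combination of the objects $h_cX.$ In particular $X\in J_r.$
\item
If $\delta\ge4r-3+6e$ and $v(A_X)\ge R_r,$ then
$T_p(\kappa_rX)=\zeta^{A_X}\kappa_rX.$
\item
If $\delta\ge4r-1+6e$ and $v(A_X)\ge R_{r+1},$ then
$\kappa_rX=\varphi_{r+1}(U_p^{-p}T_pU_p^p)X.$
\een
\end{Lemma}
\proof Put $A=A_X.$ For $W\in\Irr$ and $C=A_W$ we have
\begin{equation}\label{Mk}
(M(\kappa_rX))_W=\sum_t\varphi_r(C)\,M^t_{WX}.
\end{equation}

\noindent
1. In the non-zero terms of (\ref{Mk}), $C\equiv t^2/4A$ modulo $p^{R_r}.$ If
$A/A_Y$ is not a square, then $\varphi_r(C)=2$ in all these terms, so
$\kappa_rX=2X.$ If $A=A_Yx^2,$ then
$\varphi_r(C)=\zeta^{\tau t}+\zeta^{-\tau t},$ where $\tau=p^{a-r}/(2A_Yx).$ The
inequality $\delta(X)\le a-1-2e$ shows that $\tau\in\bp\Z_p.$ So
$M(\kappa_rX)=\sigma_{1+\tau}(M)X+\sigma_{1-\tau}(M)X,$ that is,
$$\kappa_rX=h_{1+\tau}^{-1}X+h_{1-\tau}^{-1}X.$$
The same computation works with $\zeta_{p^r}^{\pm ny}$ in place of
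$\zeta_{p^r}^{\pm y},$ for any integer $n.$ This covers the powers of
$\kappa_r.$

\noindent
2, 3. Let $k=1,$ $r'=r$ in part 2, and $k=p,$ $r'=r+1$ in part 3. Put
$g=U_p^{-k}T_pU_p^k,$ and let $v(m)\ge a-R_{r'}.$ Since $\delta\le a-1-2e,$ we
have $a\ge4r-2+8e$ in part 2 and $a\ge4r+8e$ in part 3. In both cases
$\nu=1-mk$ lies in $\Gamma.$ Multiplying matrices, we find that
$g^m=U_p^{mk^2/\nu}h_\nu T_p^{m/\nu}.$ Since $MU_p=T_pM$ and
$Mh_\nu=\sigma_{1/\nu}(M),$ this yields
$$(Mg^mX)_W=\sum_t\zeta^{mQ/\nu}M^t_{WX},\qquad Q=A+kt+k^2C.$$
The bounds on $a$ give $m^2kQ\equiv0$ modulo $q$ (in part 3 we use that $p$
divides $Q$). So we may replace $mQ/\nu$ by $mQ,$ and therefore
$$(M\varphi_{r'}(g)X)_W=\sum_t\varphi_{r'}(Q)\,M^t_{WX}.$$
Apply Lemma \ref{arith} to $r'$ and $(A,kt,k^2C).$ It gives
$\varphi_{r'}(Q)=\varphi_{r'}(k^2C)=\varphi_r(C)$ in all non-zero terms.
Comparing with (\ref{Mk}), we get $\varphi_{r'}(g)X=\kappa_rX.$ This is part 3.
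It also gives part 2, because there $g=T_pU_pT_p^{-1}.$ \qed
\begin{Lemma}\label{stable}
Suppose that $\delta\ge4r-3+6e.$ Let $u\in\cJ_r,$ and let $(x,y)$ be the first
column of an element of $G,$ with $y\equiv1$ modulo $q.$ Then
$u^{(x,y)}\one\in\cJ_r.$ Modulo $p^{\mu_r}\fp,$ the dimension of this vector
depends only on $u$ and on the class of $(x,y)$ modulo $N'.$
\end{Lemma}
\proof By part 1 of Lemma \ref{action}, the objects with $v(A_X)<R_r$ lie in
$J_r,$ and $\kappa_r$ preserves their span. By part 2, $\kappa_r$ preserves each
eigenspace of $T_p$ in the span of the other objects. Hence $\cJ_r$ is spanned
by eigenvectors of $T_p.$ As $\zeta\equiv1$ modulo $\fp,$ it follows that $T_p$
preserves $\cJ_r,$ and preserves dimensions on it modulo $p^{\mu_r}\fp.$

Now $(x,y)$ is the first column of $T_p^xg'S,$ for some $g'\in G'$ depending
only on $(x,y)$ modulo $N'.$ So
$u^{(x,y)}\one=T_p^xg'(u\cdot g'^{-1}\one).$ Since $\cJ_r$ is a $G'$-stable
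ideal, the result follows. \qed

Fix a positive integer $n$ which is $1$ modulo $q$ and $0$ modulo $N'.$
\begin{Proposition}\label{unit}
If $\delta\ge4r-3+6e$ and $\mu_r=0,$ then $\kappa_r\in K.$
\end{Proposition}
\proof Take $u\in J_r$ with $v(\dim u)=0.$ Since $N$ divides $qn,$ we have
$\Psi_{qn}(u)=(\dim u)\one.$ By Proposition \ref{cable},
$\Psi_n(u^q)\equiv(\dim u)^q\one$ modulo $\fp.$ So $\Psi_n(u^q)$ is invertible
in $K\ot\cO.$ It lies in $\cJ_r$ by Lemma \ref{stable}. Hence $\one\in\cJ_r,$
and $\kappa_r$ is $p$-integral. Since $\kappa_r\in K[1/p],$ we are done. \qed
\begin{Proposition}\label{descent}
If $\delta\ge4r-1+6e$ and $\mu_r\ge1,$ then $\mu_{r+1}\ge\mu_r+1.$
\end{Proposition}
\proof Choose $k$ divisible by $q$ with $1+kp\equiv n$ modulo $N,$ and put
$$\Phi(u)=T^k\Psi_p(u)=u^{(n,p)}\one .$$
For $u\in K\ot\Z_{(p)},$ Proposition \ref{cable} gives
$\Fr_p(\Phi(u))\equiv T^{kp+1}(u^p)=T_p(u^p)\equiv\Fr_p(u^p)$ modulo $\fp.$
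Therefore
\begin{equation}\label{frob}
\Phi(u)\equiv u^p\pmod\fp .
\end{equation}

Suppose that there exists $u\in J_{r+1}$ with $v(\dim u)=\mu_r,$ and put
$x=\Phi(u)-u^p.$ We will show that $v(\dim x)=\mu_r$ and that $x\in\fp\cJ_r.$
These two claims contradict each other, because $\cJ_r=J_r\ot\cO.$

First, let $p'$ be $1$ modulo $q$ and $p$ modulo $N'.$ Using part 3 of
Proposition \ref{elem} and Lemma \ref{stable} in turn, we get, modulo
$p^{\mu_r}\fp,$
$$\dim u^{(n,p)}\one=\dim u^{(p,n)}\one\equiv\dim u^{(p',n)}\one
=\dim u^{(n,p')}\one\equiv\dim u^{(0,p')}\one .$$
The last vector is $h_{p'}^{-1}u,$ which has the same dimension as $u.$ Since
$v(\dim u^p)=p\mu_r>\mu_r,$ it follows that $v(\dim x)=\mu_r.$

Second, let $\Pi$ be the orthogonal projection onto the span of the objects with
$v(A_X)\ge R_{r+1}.$ The other objects lie in $J_r,$ by part 1 of Lemma
\ref{action}. So $(1-\Pi)x\in\fp\cJ_r,$ by (\ref{frob}).

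Put $\kappa'=\varphi_{r+1}(U_p^{-p}T_pU_p^p).$ By parts 2 and 3 of Lemma
\ref{action}, the operators $\kappa_r$ and $\kappa'$ agree on the image of $\Pi$
and preserve it. Being self-adjoint, both commute with $\Pi.$ Since
$D_{\kappa_{r+1}}=\varphi_{r+1}(T_p)$ and $T^k\in G',$ we have
$\Phi(\kappa_{r+1}^iu)=\kappa'^{\,i}\Phi(u).$ Hence
$$\kappa_r^i\,\Pi x=\Pi\bigl(\Phi(\kappa_{r+1}^iu)-\kappa_r^iu^p\bigr).$$
By (\ref{frob}), $\Phi(\kappa_{r+1}^iu)\equiv\kappa_{r+1}^{ip}u^p$ modulo $\fp.$
Also $\kappa_r^iu^p=P(\kappa_{r+1})^iu^p\equiv\kappa_{r+1}^{ip}u^p$ modulo $p,$
because $u^p\in J_{r+1}.$ So $\kappa_r^i\,\Pi x\in\fp(K\ot\cO)$ for all $i,$
which means that $\Pi x\in\fp\cJ_r.$ \qed
\begin{Remark}
{\rm This argument imitates the operation $u\mapsto(\psi^p(u)-u^p)/p$ of a
$\delta$-ring [J], which lowers a positive valuation by one. Unlike an Adams
operation, $\Phi$ need not be multiplicative. Lemma \ref{action} is the
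substitute.}
\end{Remark}
\begin{Corollary}\label{key}
There is no $Z\in\Irr$ such that
$$\delta\ge\max(4j(Z)-1,\,1)+14e\qquad\mbox{and}\qquad
\delta(Z)\ge v(A_Z)+2j(Z)+1+8e.$$
\end{Corollary}
\proof Suppose that $Z$ exists, and put $r_0=1+2e$ and $r=r_0+j(Z).$ By the
first inequality and Propositions \ref{exc} and \ref{unit}, $\mu_{r_0}\ge1.$ The
same inequality allows us to apply Proposition \ref{descent} to
$r_0,\dots,r-1.$ So $\mu_r\ge j(Z)+1.$ But $Z\in J_r,$ by the second inequality
and part 1 of Lemma \ref{action}. Thus $\mu_r\le j(Z),$ a contradiction. \qed

\section{The Exponent of a Semisimple and Cosemisimple Hopf Algebra}
We now come to the main result.
\begin{Theorem}\label{main}
Let $H$ be a semisimple and cosemisimple Hopf algebra over any field $k.$ Let
$p^a$ and $p^b$ be the largest powers of a prime $p$ dividing $\exp(H)$ and
$\dim(H)$ respectively. Then:
\ben
\item
If $p$ is odd, then $a\le b$ or $3a\le4b-2.$
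\item
If $p=2,$ then $3a\le4b+24.$
\een
\end{Theorem}
The proof is given at the end of the section.
\begin{Corollary}
Let $H$ be a semisimple and cosemisimple Hopf algebra over $k.$ Then:
\ben
\item
$\exp(H)^3$ divides $2^{24}\dim(H)^4.$ In particular,
$\exp(H)\le256\dim(H)^{4/3}.$
\item
If $p$ is odd and $p^5$ does not divide $\dim(H),$ then the $p$-part of
$\exp(H)$ divides $\dim(H).$
\een
\end{Corollary}
\proof Part 1 is immediate. For part 2, note that $(4b-2)/3<b+1$ if $b\le4.$ \qed

The theorem falls short of the following statement.
\begin{Conjecture}\label{kashina}
{\rm (Kashina)} In the setting of Theorem \ref{main}, $a\le b$ for every prime
$p.$
\end{Conjecture}

We will deduce Theorem \ref{main} from a lemma, which shows that the conjecture
can fail at $p$ only if certain simple $D(H)$-modules have dimension divisible by
a high power of $p.$
\begin{Lemma}\label{height}
In the notation of Section 4, let $Y\in\Irr$ be such that $A_Y$ is a unit. Then:
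\ben
\item
If $p$ is odd and $a>b,$ then $j(Y)\ge a-b+1.$
\item
If $p=2,$ then $j(Y)\ge a-b-11.$
\een
\end{Lemma}
\proof Put $j=j(Y).$ By part 1 of Proposition \ref{count},
\begin{equation}\label{size}
a\ge2j+2(a-b)-2e.
\end{equation}

\noindent
1. Suppose that $a-b\ge\max(j,1).$ By (\ref{size}), $a\ge4j$ and $a\ge2j+2.$
Part 2 of Proposition \ref{count} gives
$$\delta(Y)\ge\min\bigl(a-1,\ 2(a-b+j)-1\bigr)\ge2j+1,$$
and part 3 excludes $\delta=0.$ So Corollary \ref{key}, applied to $Y,$ shows
that $\delta\le4j-2\le a-2.$

By part 3 of Proposition \ref{count}, there exists $Z$ with
$v(A_Z)\le\delta/2$ and $\delta\ge2j+2j(Z)-1.$ Since $\delta\le4j-2,$ we have
$j(Z)\le j-1,$ and hence $\delta\ge4j(Z)+1.$ Then
$$\delta(Z)\ge\lfloor\delta/2\rfloor+\lceil\delta/2\rceil\ge v(A_Z)+2j(Z)+1.$$
This contradicts Corollary \ref{key}.

\noindent
2. Suppose that $a-b\ge j+12.$ By (\ref{size}), $a\ge4j+22.$ Since
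$\delta(Y)\ge\delta,$ Corollary \ref{key}, applied to $Y,$ shows that
$\delta\le4j+14\le a-8.$

By part 3 of Proposition \ref{count}, there exists $Z$ with
$v(A_Z)\le\delta/2$ and $\delta\ge2j+2j(Z)+20.$ Thus $j(Z)\le j-3$ and
$\delta\ge4j(Z)+26.$ It follows that $\delta(Z)\ge v(A_Z)+2j(Z)+13,$ which again
contradicts Corollary \ref{key}. \qed

\noindent
{\bf Proof of Theorem \ref{main}:}
First let $k=\C.$ We may assume that $a>b,$ and that $a\ge3$ if $p=2.$ Since the
twist has order $\exp(H),$ there exists $Y\in\Irr$ such that $A_Y$ is a unit. We
combine Lemma \ref{height} with the inequality $a+2j(Y)\le2b+2e$ of Proposition
\ref{count}. For odd $p$ we get $a+2(a-b+1)\le2b,$ that is, $3a\le4b-2.$ For
$p=2$ we get $a+2(a-b-11)\le2b+2,$ that is, $3a\le4b+24.$

The exponent does not change under field extensions [EG1, Proposition 2.2], and
neither do the hypotheses. If $k$ has characteristic zero, then $H$ is defined
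over a finitely generated field, which embeds in $\C.$ So the theorem holds in
this case.

If $k$ has positive characteristic, we may assume that it is algebraically
closed. By [EG2, Section 2], $H$ is the reduction of a Hopf algebra which is
free over the ring of Witt vectors of $k,$ and whose generic fiber $H_0$ is
semisimple. The identity $m_n\circ\Delta_n=\varepsilon\cdot1$ passes from $H_0$
to $H.$ So $\exp(H)$ divides $\exp(H_0),$ while $\dim(H)=\dim(H_0).$ \qed

\section{Concluding Remarks}
We end with two questions.

The module $\lambda',$ which has no analogue for quasi-Hopf algebras, enters the
proof only through Proposition \ref{exc}. The elements $\kappa_r$ make sense for
the center of any integral fusion category.
\begin{Question}\label{q1}
Let $\mathcal C$ be an integral fusion category over $\C$ of dimension $d,$ and
let $N$ be the order of the twist of its center. Suppose that $p$ is odd and
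that the $p$-part of $N$ does not divide $d.$ Must $\kappa_1$ belong to the
Grothendieck ring of the center?
\end{Question}
By Proposition \ref{exc}, a positive answer would prove Conjecture \ref{kashina}
at all odd primes. Our argument descends from $J_{j+1}$ to $J_1,$ where
$j=j(Y),$ and this needs $\delta\ge4j-1.$ That requirement is the source of the
power $4/3.$
\begin{Question}
Can the constant $24$ in Theorem \ref{main} be replaced by $0$?
\end{Question}
We have not tried to optimize this constant. For $p=2$ and $b\le4,$ the bound
$a\le3b$ of [EG1] remains stronger than part 2 of Theorem \ref{main}.

\end{document}
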